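# Affine PBW polytopes are MV polytopes: a proof by one coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muthiah and Tingley proved that, in every affine type, the PBW parametrizations of an element of $B(-\infty)$ are the Lusztig data of its decorated Mirković–Vilonen polytope. We give a simpler proof. Its main step uses $\mathfrak{sl}_2$-theory and the Pieri rule to show that one entry of a PBW transition matrix is exactly $1$.

## 1. Introduction

Let $\mathfrak g$ be any affine Kac–Moody algebra, twisted or untwisted. Let $U^+$ be the positive part of its quantum group, with crystal lattice $\mathcal L$ and crystal $B=B(-\infty)$. A convex order $\prec$ and a Lusztig datum $\mathbf c$ determine two objects, both recalled in §2:

- the PBW monomial $L(\mathbf c,\prec)\in U^+$;
- the element $b(\mathbf c,\prec)\in B$ whose decorated MV polytope has datum $\mathbf c$ along $\prec$.

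**Theorem** (Muthiah–Tingley [MT18]). *For every convex order $\prec$ and every Lusztig datum $\mathbf c$, the monomial $L(\mathbf c,\prec)$ lies in $\mathcal L$ and has residue $b(\mathbf c,\prec)$.*

*Consequently each family $L(\cdot,\prec)$ is a crystal basis, and the decorated PBW polytope of each $b\in B$ is $MV_b$. In particular, it is a pseudo-Weyl polytope whose decoration comes from its facets.*

**Previous work.** The finite type analogue is due to Lusztig and Kamnitzer [Kam]. Affine PBW bases were constructed for special orders in [BCP, Ak, BN]. They were extended to all orders in [MT18] and, in symmetric type, in [Mc]. Affine MV polytopes were constructed in [BDKT, BKT, TW]. The theorem was proved in rank two in [MT14]. The only proof in all affine types that I know is that of [MT18].

**What is new.** The new contribution is the proof. As in [MT14, MT18], crystal operators and Saito reflections reduce the theorem to one congruence,

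$$S_\lambda\equiv E_{\gamma_i}^{(a)}\,T_i(S_\mu)\,E_i^{(r_ia)}\pmod{q_s^{-1}\mathcal L},\tag{1}$$

where $\mu$ is $\lambda$ with the largest part $a$ of its $i$-th partition removed.

In [MT18] this congruence ends a chain of eight lemmas. The chain rests on triangularity of the bar involution and of the canonical basis for every convex order, on the rank two PBW theorem of [MT14], and on an injectivity and monotonicity argument for the dominance order.

We instead show directly that the coefficient of $S_\lambda$ in the right side of (1) is exactly $1$ (§4). Almost orthonormality then forces (1). This removes all the ingredients just listed, as well as the separate proof that the PBW paths bound a convex polytope. It also removes the appeal to Beck and Nakajima's theorem that the residue of $S_\lambda$ lies in $B$ and not merely in $\pm B$, which now comes out as a consequence.

No result of [MT18] is used. Section 3 gives short uniform proofs of the facts we need about root vectors. The auxiliary triangularity theorem of [MT18] is neither needed nor reproved.

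**Credit.** Combining identity (B4) below with the Pieri rule goes back to [BN, MT14, MT18]. Section 4 was suggested by the use of level zero extremal vectors in [BN], on which the Pieri rule collapses to one term. The proof of Lemma 2(a) is an alcove walk manipulation in the spirit of [Ra].

## 2. Definitions and quoted results

### Roots and orders

Number the nodes $I=\{0,\dots,n\}$ as in [BN], and put $\bar I=I\setminus\{0\}$. A bar denotes reduction modulo the minimal imaginary root $\delta$.

For $i\in\bar I$, let $d_i$ be the least positive integer such that $\alpha_i+d_i\delta$ is a root. Put $r_i=2$ if $(\mathfrak g,i)=(A_{2n}^{(2)},n)$, and $r_i=1$ otherwise. The real roots in the plane $\Pi_i=\mathbb R\alpha_i+\mathbb R\delta$ form a system of type $A_1^{(1)}$ (if $r_i=1$) or $A_2^{(2)}$ (if $r_i=2$). Its simple roots are
$$\alpha_i\qquad\text{and}\qquad\gamma_i=d_i\delta-r_i\alpha_i .$$
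Let $\theta_i$ be the linear form that vanishes on $\Pi_i$ and equals $1$ on $\alpha_j$ for $j\in\bar I\setminus\{i\}$.

Let $\overline W\subset W\subset\widetilde W$ be the finite, affine and extended affine Weyl groups. The last is generated by $\overline W$ and the translations $t_i$, where $t_i\alpha_j=\alpha_j-\delta_{ij}d_i\delta$ for $i,j\in\bar I$. Write $\bar g\in\overline W$ for the image of $g\in\widetilde W$, and put $N(g)=\{\beta>0:g^{-1}\beta<0\}$.

From now on, "root" means a positive real root or $\delta$. A total order on the roots is *convex* if the cones spanned by any initial segment and by its complement meet only in $0$. Its (coarse) *type* is the unique $w\in\overline W$ such that $\beta\prec\delta$ exactly when $w^{-1}\bar\beta>0$ [It; TW, §3.4].

A *one-row* order is a convex order
$$\alpha_{i_1}\prec s_{i_1}\alpha_{i_2}\prec\cdots\prec\delta\prec\cdots\prec s_{j_1}\alpha_{j_2}\prec\alpha_{j_1}.$$
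Any two infinite reduced words that together list each real root once define such an order. Moving the letter $j=i_1$ to the front of the second word gives the *rotated* order $\prec^{s_j}$, of type $\bar s_jw$. Rotation is invertible.

A *Lusztig datum* $\mathbf c$ consists of integers $c_\beta\ge0$, almost all zero, indexed by the real roots, together with a multipartition $\mathbf c_\delta=\lambda=(\lambda^{(i)})_{i\in\bar I}$. The weight of $\lambda$ is $\sum_i d_i|\lambda^{(i)}|\,\delta$. We write $\mathbf c=\lambda$ if all $c_\beta$ vanish. If $c_{\alpha_j}=0$, then $s_j\mathbf c$ denotes the datum with entry $c_\beta$ at $s_j\beta$, entry $0$ at $\alpha_j$, and the same multipartition.

### The quantum group

We work over $\mathbb Q(q_s)$ with the conventions of [BN]. In particular $q_i=q^{(\alpha_i,\alpha_i)/2}$, and $T_j$ is Lusztig's $T''_{j,1}$. Let $\mathbf A$ be the ring of rational functions regular at $q_s=\infty$. Residues are taken in $\mathcal L/q_s^{-1}\mathcal L$. We use three standard facts.

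**(Q1)** If $g\alpha_j>0$, then $T_gE_j\in U^+$. If $g\alpha_j=\alpha_k$, then $T_gE_j=E_k$. Kashiwara's anti-involution satisfies $*T_j*=T_j^{-1}$. [Lu, Ch. 37–40; cf. Ja, 8.20]

**(Q2)** Suppose $x$ and $T_jx$ both lie in $U^+$. Then $\tilde e_j^{\,k}x=E_j^{(k)}x$ and $(\tilde e_j^*)^kT_jx=(T_jx)E_j^{(k)}$. Moreover, $x$ lies in $\mathcal L$ with residue in $B$ if and only if $T_jx$ does. The residues are then $b$ and its Saito reflection $\sigma_jb$, and $\sigma_j$ is injective. [Lu, 38.1.6; Sa, 3.4.7–8]

**(Q3)** For the standard bilinear form, $\mathcal L=\{x:(x,x)\in\mathbf A\}$, and $B$ is orthonormal for the residual form. [Kas, §5.1]

### PBW monomials

These are the definitions of [MT18]. Section 3 shows that they make sense.

For a one-row order, the real root vectors $E_\beta^\prec$ are $T_{i_1}^{-1}\cdots T_{i_{k-1}}^{-1}E_{i_k}$ before $\delta$ and $T_{j_1}\cdots T_{j_{k-1}}E_{j_k}$ after $\delta$. For a general convex order, $E_\beta^\prec$ is computed in any one-row order that agrees with $\prec$ on a large enough finite set.

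Let $\prec$ have type $w$, and let $\eta$ be the lowest root with $\bar\eta=w\bar\alpha_i$. For $k\ge1$ put
$$\psi^\prec_{i,k}=E^\prec_{kd_i\delta-\eta}E^\prec_\eta-q_i^{-2}E^\prec_\eta E^\prec_{kd_i\delta-\eta}.$$
Let $h^\prec_{i,k}$ be the polynomial in $\psi^\prec_{i,1},\dots,\psi^\prec_{i,k}$ that [BN] call $\tilde P_{i,kd_i}$. Its explicit form will not matter. Regard these elements as complete symmetric functions, with one alphabet for each $i$. Let $S^\prec_\lambda$ be the product of the Schur functions of the $\lambda^{(i)}$. Finally, put
$$L(\mathbf c,\prec)=\prod_{\beta\prec\delta}(E^\prec_\beta)^{(c_\beta)}\cdot S^\prec_{\mathbf c_\delta}\cdot\prod_{\beta\succ\delta}(E^\prec_\beta)^{(c_\beta)},$$
with factors in increasing order.

Once $L(\cdot,\prec)$ is known to be a crystal basis, each $b\in B$ has a PBW datum along $\prec$. Its *PBW path* starts at $0$, and its successive steps are the weights of the factors above. The *PBW polytope* is the convex hull of all these paths, with their $\delta$-edges labelled by the multipartitions.

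We omit the superscript for Beck and Nakajima's order $\prec_0$, which is a one-row order of type $1$. For this single order we quote the following facts.

**(B1)** The $L(\mathbf c,\prec_0)$ form a basis of $U^+$ that is orthonormal modulo $q_s^{-1}\mathbf A$. The ordered monomials in the real root vectors before $\delta$ span a subalgebra, and so do those after $\delta$. [BN, Thm. 3.13(i); Da, §6]

**(B2)** The $\psi_{i,k}$ commute and are fixed by every $T_{t_j}$. [Be; Da]

**(B3)** $E_{\gamma_i}$ and $E_i$ satisfy the quantum Serre relations of the rank two system in $\Pi_i$. The algebra they generate contains $E_\beta$ for every real root $\beta\in\Pi_i$. [Be, §3; Da, §§2, 4; BN, Prop. 3.14]

**(B4)** $E_{\gamma_i}^{(k)}E_i^{(r_ik)}-h_{i,k}$ is a combination of monomials $L(\mathbf c,\prec_0)$ that each contain a real root vector. [BN, Prop. 3.17]

### MV polytopes

Tingley and Webster [TW] attach to each $b\in B$ a polytope $MV_b$ with edges parallel to roots, lowest vertex $0$ and highest vertex $\operatorname{wt}b$. It carries one partition $\rho^{w\omega_i}$ for each chamber coweight $w\omega_i$, that is, for each possibly degenerate facet parallel to $\delta$.

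Given an initial segment of $\prec$, choose a linear form that is positive on the edge directions in the segment and negative on the other edge directions. It is maximal at a single vertex, which does not depend on the choice. As the segment grows, these vertices trace a path from $0$ to $\operatorname{wt}b$. The real steps of the path are $c_\beta\beta$. Its $\delta$-edge depends only on the type $w$ and is labelled by $\mathbf c_\delta=(\rho^{w\omega_i})_{i\in\bar I}$. This $\mathbf c$ is the *datum of $MV_b$ along $\prec$*.

In [TW] the first root sits at the top vertex instead. The two pictures differ by $\nu\mapsto\operatorname{wt}b-\nu$.

We quote the following from [TW, §§2–3 and Theorem B]. These statements do not involve PBW bases, and the comparison in [MT18] likewise takes the properties of $MV_b$ from [TW].

**(M1)** Taking the datum along $\prec$ is a weight-preserving bijection from $B$ to the set of Lusztig data. Its inverse is denoted $b(\cdot,\prec)$.

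**(M2)** If $\alpha_j$ is the first (resp. last) root, then $\tilde e_j$ (resp. $\tilde e_j^*$) raises $c_{\alpha_j}$ by one and changes nothing else.

**(M3)** If $\alpha_j$ is the first root and $c_{\alpha_j}=0$, then $\sigma_jb(\mathbf c,\prec)=b(s_j\mathbf c,\prec^{s_j})$.

**(M4)** The face on which $\theta_i\circ w^{-1}$ is maximal has $\delta$-edges of types $w$ and $ws_i$. Their labels agree outside the $i$-th partition. Deleting these common partitions, and shortening both edges accordingly, gives a rank two MV polygon in the sense of [BDKT].

We need only one family of these combinatorial polygons. Suppose that one side is a single imaginary edge, labelled by a partition $\kappa$ with largest part $a$. Then the polygon is a trapezoid [BDKT; see MT14, §3]. In the plane $\Pi_i$, its other side consists of $a\gamma_i$, an imaginary edge labelled $\kappa\setminus a$, and $r_ia\alpha_i$.

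## 3. Root vectors

**Lemma 1.** *Let $\prec$ be convex. For each finite set $X$ of roots, some one-row order of the same type agrees with $\prec$ on $X$. For each $j\in I$, some one-row order of the same type has $\alpha_j$ first or last.*

*Proof.* Let $\Sigma$ be an initial segment not containing $\delta$, and let $Y\subset\Sigma$ be finite. The cone spanned by the complement of $\Sigma$ is finitely generated, because it contains $\delta$ and there are finitely many roots modulo $\delta$. By convexity, some generic linear form $f$ is therefore positive on $Y$ and negative on that complement. Since $f(\delta)<0$, only finitely many roots have $f>0$, so they form a set $N(g)$ [Kac, Prop. 3.12]. Thus $Y\subset N(g)\subset\Sigma$.

Let $\beta_1\prec\dots\prec\beta_m$ be the roots of $X$ before $\delta$. Starting from $g_0=1$, choose $g_p$ with
$$N(g_{p-1})\cup\{\beta_p\}\subset N(g_p)\subset\{\beta:\beta\preceq\beta_p\}.$$
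Continue the chain so that it exhausts $\{\beta:\beta\prec\delta\}$. Since the sets $N(g_p)$ are nested, the $g_p$ are prefixes of one infinite reduced word. Doing the same at the other end proves the first claim. For the second claim, start the relevant chain at $s_j$. ∎

For a real root $\beta$, fix a palindromic reduced word $s_\beta=s_{k_1}\cdots s_{k_l}s_ks_{k_l}\cdots s_{k_1}$. Then $\beta=s_{k_1}\cdots s_{k_l}\alpha_k$. The roots $\beta_p=s_{k_1}\cdots s_{k_{p-1}}\alpha_{k_p}$, for $1\le p\le l$, lie in $N(s_\beta)\setminus\{\beta\}$.

**Lemma 2.** *(a) For every convex order, $E^\prec_\beta$ is well defined, and*
$$E^\prec_\beta=T_{k_1}^{\epsilon_1}\cdots T_{k_l}^{\epsilon_l}E_k,\qquad \epsilon_p=\begin{cases}+1&\text{if }\beta_p\succ\beta,\\-1&\text{if }\beta_p\prec\beta.\end{cases}$$

*(b) If $\beta\in w\Pi_i$, then $E_\beta^\prec$ is the same element $E^w_\beta$ for all orders of type $w$.*

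*(c) $E^{s_i}_{\gamma_i}=E_{\gamma_i}$ and $E^{s_i}_{\alpha_i}=E_i$.*

*Proof.* (a) The formula involves finitely many comparisons, so by Lemma 1 it suffices to treat one-row orders.

Suppose $\beta\succ\delta$. Then $E^\prec_\beta=T_gE_j$, where $g\alpha_j=\beta$ and $N(g)$ is the set of roots after $\beta$. For any $m\in I$ we have $T_g=T_m^{\pm1}T_{s_mg}$, with sign $+$ exactly when $g^{-1}\alpha_m<0$. Applying this $l$ times gives
$$T_g=T_{k_1}^{\epsilon_1}\cdots T_{k_l}^{\epsilon_l}T_{g'},\qquad g'=s_{k_l}\cdots s_{k_1}g .$$
Since $g'\alpha_j=\alpha_k$, (Q1) gives the formula. For $\beta\prec\delta$, reverse the order and apply $*$.

(b), (c) The vector $\beta'_p=-s_\beta\beta_p$ is a positive root, and $\beta_p+\beta'_p$ is a multiple of $\beta$. By convexity, $\beta$ lies between $\beta_p$ and $\beta_p'$.

If $\beta_p\notin w\Pi_i$, then $\theta=\theta_i\circ w^{-1}$ has opposite signs on $\beta_p$ and $\beta_p'$. In both types $w$ and $ws_i$, roots with $\theta>0$ precede $\delta$ and roots with $\theta<0$ follow it. So in both types, $\beta_p\prec\beta$ if and only if $\theta(\beta_p)>0$.

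If $\beta_p\in w\Pi_i$, note that a convex order lists the roots of this plane in one of the two angular orders, and the type decides which. This proves (b).

For $w=1$ and $\beta\in\{\alpha_i,\gamma_i\}$, the second case cannot occur, since $\beta$ is extreme among the roots of $\Pi_i$. This proves (c). ∎

**Lemma 3.** *If $\prec$ has type $w$, then $\psi^\prec_{i,k}=T_w\psi_{i,k}$. Hence these elements commute, and $S_\lambda^\prec=T_wS_\lambda\in U^+$. If $\prec$ is one-row with first root $\alpha_j$, and $c_{\alpha_j}=0$, then*
$$T_jL(\mathbf c,\prec)=L(s_j\mathbf c,\prec^{s_j}).\tag{2}$$

*Proof.* Put $\psi=\psi_{i,k}$ and $t=t_1\cdots t_n$. Let $g\in\widetilde W$ and let $M$ be large. Then $gt^M$ is $\bar g$ times a product of the $t_j$, and lengths add in this product. So (B2) gives $T_{gt^M}\psi=T_{\bar g}\psi$.

Let $\epsilon=\pm1$ be the sign of $w^{-1}\bar\alpha_j$. For large $M$ it is also the sign of $(wt^M)^{-1}\alpha_j$, so $T_j^\epsilon T_{wt^M}=T_{s_jwt^M}$. This gives the first of the two rules
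$$T_j^\epsilon(T_w\psi)=T_{\bar s_jw}\psi,\qquad\quad T_j^\epsilon E^w_\beta=E^{\bar s_jw}_{s_j\beta}\quad(\beta\in w\Pi_i,\ \beta\ne\alpha_j).\tag{3}$$
The second rule is immediate from the definition of root vectors in a one-row order with $\alpha_j$ first or last (Lemmas 1 and 2(b)). For a diagram automorphism $\tau\in\widetilde W$ we likewise have $\tau(T_w\psi)=T_{\bar\tau w}\psi$ and $\tau E^w_\beta=E^{\bar\tau w}_{\tau\beta}$.

Now choose $g\in\{w,wt_i^{-1}\}$ with $g\alpha_i=\eta$, and take a reduced expression $g=s_{j_m}\cdots s_{j_1}\tau$. The roots $\alpha_i$ and $kd_i\delta-\alpha_i$ have positive images under $g$, so they stay positive as the letters are applied in turn. Thus both rules (3) apply at every step. The resulting automorphism $T_{j_m}^{\pm1}\cdots T_{j_1}^{\pm1}\tau$ sends $\psi$ to $T_w\psi$. It also sends the two root vectors defining $\psi$ to the two defining $\psi^\prec_{i,k}$. Hence $\psi_{i,k}^\prec=T_w\psi$.

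Finally, (2) holds for the real factors by definition, and for the imaginary factor by the first rule in (3). ∎

## 4. The coefficient

The first lemma holds for any symmetrizable Kac–Moody algebra.

**Lemma 4.** *Let $x\in U^+$ have weight $\nu$, let $j\in I$, and let $m,p\ge0$.*

*(a) If $\langle\alpha_j^\vee,\nu\rangle=m+p$, then $x\in E_j^{\,p}U^++U^+E_j^{m+1}$.*

*(b) If $\langle\alpha_j^\vee,\nu\rangle=0$ and $T_jx\in U^+$, then*
$$T_j(x)E_j^{(m)}-E_j^{(m)}x\in E_j^{m+1}U^++U^+E_j^{m+1}.$$

*Proof.* Let $V=U^+v$ be the integrable module of lowest weight $-\Lambda$, where $\langle\alpha_j^\vee,\Lambda\rangle=m$ and the other $\langle\alpha_k^\vee,\Lambda\rangle$ are large. The annihilator of $v$ in $U^+$ is $\sum_kU^+E_k^{\langle\alpha_k^\vee,\Lambda\rangle+1}$ [Lu, §3.5]. In the weights $\nu+\mathbb Z\alpha_j$ it coincides with $U^+E_j^{m+1}$. So we may compute in $V$.

(a) The vector $xv$ has $\mathfrak{sl}_2$-weight $p$, so it lies in $E_j^{\,p}V$.

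(b) The vector $xv$ has $\mathfrak{sl}_2$-weight $-m$. Write $xv=\sum_{k\ge0}E_j^{(k)}v_k$ with $F_jv_k=0$. On $V$, the operator $T_j$ sends $E_j^{(k)}v_k$ to $z_kE_j^{(m+k)}v_k$, where the scalar $z_k\neq0$ depends only on $m$ and $k$ [Lu, 5.2.2]. In the same way $T_jv=z_0E_j^{(m)}v$. Therefore
$$z_0\,T_j(x)E_j^{(m)}v=T_j(xv)\equiv z_0\,E_j^{(m)}xv\pmod{E_j^{m+1}V}.\qquad∎$$

Let $H$ be the commutative algebra spanned by the $S_\lambda$. Let $\pi:U^+\to H$ be the projection that kills every $L(\mathbf c,\prec_0)$ containing a real root vector. By (B1), $\pi$ kills $E_\beta U^+$ for $\beta\prec_0\delta$, and it kills $U^+E_\beta$ for $\beta\succ_0\delta$. Roots before $\delta$ have $\bar\beta>0$, and roots after $\delta$ have $\bar\beta<0$. This gives two rules.

**(P1)** *If $\overline{\operatorname{wt}x}>0$, then $\pi(xU^+)=0$.* Indeed, every PBW monomial in $x$ begins with a root vector before $\delta$.

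**(P2)** *If $x$ and $x'$ have weights in $\mathbb Z\delta$, then $\pi(xx')=\pi(x)\pi(x')$.* Indeed, a monomial of such a weight that contains a real root vector contains one on each side of $\delta$.

Fix $i\in\bar I$, and write $\gamma=\gamma_i$, $r=r_i$ and $h_a=h_{i,a}$. Thus $\bar\gamma=-r\bar\alpha_i$, and (B4) reads
$$\pi\big(E_\gamma^{(a)}E_i^{(ra)}\big)=h_a.\tag{4}$$
Let $H_a$ be the span of the $S_\lambda$ with $\lambda^{(i)}_1\ge a$. It contains $h_a$, and it is an ideal of $H$ by the Pieri rule.

**Lemma 5.** *Let $m\ge1$ and $a=\lceil m/r\rceil$. Then $\pi(U^+E_i^m)\subset H_a$.*

*Proof.* Put $J_m=\pi(U^+E_i^m)$, which is a graded ideal of $H$ by (P2). In any fixed weight, $J_m$ vanishes for large $m$. By descending induction on $m$, it therefore suffices to prove
$$J_m\subset h_aH+J_{ra+1}.$$

Expand $U^+$ in the PBW basis. This shows that $J_m$ is generated by the elements $\pi(uE_i^m)$, where $u$ is a monomial in root vectors after $\delta$ and $\overline{\operatorname{wt}u}=-m\bar\alpha_i$. Only roots of $\Pi_i$ can occur in such a monomial. So $u$ lies in the rank two algebra of (B3).

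Put $a'=\lfloor m/r\rfloor$. Since $r\in\{1,2\}$, we have $\langle\gamma^\vee,\operatorname{wt}u\rangle=2m/r=a+a'$. Lemma 4(a), applied in rank two, gives homogeneous $u',u''\in U^+$ with
$$u=E_\gamma^{\,a}u'+u''E_\gamma^{a'+1}.$$
Here $\overline{\operatorname{wt}u''}=(r(a'+1)-m)\bar\alpha_i>0$, so the second term contributes nothing, by (P1).

Next, $u'E_i^m$ has weight $ra\alpha_i$ modulo $\delta$. By Lemma 4(a) it lies in $E_i^{ra}U^++U^+E_i^{ra+1}$. Using (P2) and (4), we obtain
$$\pi(uE_i^m)\in\pi(E_\gamma^{\,a}E_i^{ra}U^+)+J_{ra+1}=h_aH+J_{ra+1}.\qquad∎$$

**Proposition 6.** *Let $\lambda$ be a multipartition with $a=\lambda^{(i)}_1>0$, and let $\mu$ be obtained by removing this part. Put*
$$y=E_\gamma^{(a)}\,T_i(S_\mu)\,E_i^{(ra)}.$$
*Then the coefficient of $S_\lambda$ in the expansion of $y$ in the basis $L(\cdot,\prec_0)$ is $1$.*

*Proof.* By Lemma 3, $T_iS_\mu\in U^+$. So Lemma 4(b) gives
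$$y\in E_\gamma^{(a)}E_i^{(ra)}S_\mu+E_\gamma^{\,a}E_i^{ra+1}U^++U^+E_i^{ra+1}.$$
Apply $\pi$. The first term gives $h_aS_\mu$, by (P2) and (4). The second gives $0$, by (P1). The third lands in $H_{a+1}$, by Lemma 5.

By the Pieri rule, $h_aS_\mu$ is the sum over all ways of adding a horizontal strip of $a$ boxes to $\mu^{(i)}$. The first row has length at most $a$ only if one box is added in each of the first $a$ columns, and this produces $\lambda$. Hence $\pi(y)\in S_\lambda+H_{a+1}$. ∎

For example, take $\widehat{\mathfrak{sl}}_2$ and $\lambda=(1,1)$. Then $y=E_0(E_1E_0-q^{-2}E_0E_1)E_1$, and
$$\pi(y)=h_1^2-(1+q^{-2})^2h_2=S_{(1,1)}-(2q^{-2}+q^{-4})S_{(2)}.$$

## 5. Proof of the theorem

Call a pair $(\mathbf c,\prec)$ *good* if $L(\mathbf c,\prec)$ lies in $\mathcal L$ and has residue $b(\mathbf c,\prec)$. The zero datum is good for every order.

**Step 1.** *If $(\lambda,\prec_0)$ is good, then so is every $(\mathbf c,\prec)$ with $\mathbf c_\delta=\lambda$.*

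For one-row orders, two moves preserve goodness:

- rotation in either direction past a root whose entry is zero, by (2), (Q2) and (M3);
- raising the entry of the first or last root from zero, by (2), (Q2) and (M2).

Both $L(\lambda,\prec)$ and $b(\lambda,\prec)$ depend only on the type $w$ of $\prec$. For $L$ this is Lemma 3. For $b$, having datum $\lambda$ means that the $\delta$-edge of type $w$ is $[0,\operatorname{wt}b]$ and has label $\lambda$. By Lemma 1, rotations connect $w$ to every $\bar s_jw$. Hence $(\lambda,\prec)$ is good for every convex order.

Next let $\prec$ be one-row, and induct on the number of nonzero real entries of $\mathbf c$. Rotate past zero entries until a nonzero entry is first or last. Setting this entry to zero gives a good pair by induction, and the second move restores it.

Finally, let $\prec$ be arbitrary. By Lemma 1, choose a one-row order of the same type that agrees with $\prec$ on a large finite set. This replacement does not change $L(\mathbf c,\prec)$, by Lemmas 2 and 3. It does not change $b(\mathbf c,\prec)$ either, because the polytope of this element has finitely many edge directions.

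**Step 2.** *Every $(\lambda,\prec_0)$ is good.*

Induct on the total number of parts of $\lambda$, starting from the zero datum. Choose $i$ with $\lambda^{(i)}\neq\emptyset$, and let $a$, $\mu$ and $y$ be as in Proposition 6.

Order the roots by decreasing $\theta_i/\mathrm{ht}$. Break ties in the same way with further linear forms, chosen so that $\gamma$ precedes $\alpha_i$. This gives a convex order $\prec'$ of type $s_i$, in which the roots of $\Pi_i$ form an interval. Let $\mathbf c$ be the datum with $c_\gamma=a$, $\mathbf c_\delta=\mu$, $c_{\alpha_i}=ra$, and all other entries zero. By Lemmas 2(c) and 3,
$$L(\mathbf c,\prec')=y.$$

Let $b=b(\lambda,\prec_0)$, and consider the face of $MV_b$ on which $\theta_i$ is maximal. One of its sides is the $\delta$-edge $[0,\operatorname{wt}b]$, labelled $\lambda$. The other side is therefore the whole path for $\prec'$. By (M4) and the description of the trapezoid,
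$$b(\mathbf c,\prec')=b.$$
By induction and Step 1, the pair $(\mathbf c,\prec')$ is good. So $y$ lies in $\mathcal L$ and has residue $b$.

A sum of squares of nonzero rational numbers is nonzero. Hence (Q3) and (B1) imply that $L(\cdot,\prec_0)$ is an $\mathbf A$-basis of $\mathcal L$ with orthonormal residues. In this residual basis, $b$ is a unit vector with rational coordinates. By Proposition 6, its coordinate at $S_\lambda$ is $1$, so all its other coordinates vanish. Thus $S_\lambda$ has residue $b$. This is (1), and it says that $(\lambda,\prec_0)$ is good.

**Conclusion.** By Steps 1 and 2, every pair is good. By (M1) and Nakayama's lemma, each $L(\cdot,\prec)$ is an $\mathbf A$-basis of $\mathcal L$ that reduces to $B$. For every $b$ and every $\prec$, the labelled PBW path of $b$ is the labelled path of $MV_b$.

Every vertex of $MV_b$ lies on one of these paths. Indeed, it maximizes some generic linear form $f$. It therefore corresponds to the initial segment $\{f>0\}$, which is finite or cofinite, of the order by decreasing $f/\mathrm{ht}$. So the PBW polytope of $b$ is $MV_b$. The $i$-th partition on its $\delta$-edge of type $w$ is $\rho^{w\omega_i}$, so its decoration is the one induced from the facets of $MV_b$. ∎

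**Remark.** It would suffice to quote (M3) for real entries only, because the statement about labels then follows from (M2) and (M4).

To see this, let $b$ be the element reflected in (M3). For large $M$, the element $\hat b=\tilde e_j^{M}b$ is obtained from $\sigma_jb$ by a power of $\tilde e_j^*$ [MT14, §2.2]. By (M2) and the real part of (M3), the $\delta$-edges of $MV_{\hat b}$ of types $w$ and $\bar s_jw$ have equal length for every $w$. We need their labels to be equal.

The two labels of an MV polygon are equal or differ by one part. So by (M4), the label at $ws_i$ is determined by the label at $w$ and the two edge lengths. The required equality therefore holds whenever $\bar s_jw=ws_i$ for some $i$, and it passes from any $w$ to any $ws_i$. Hence it holds for all $w$.
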